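\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Nz}{\mathbb{N}_{0}}
\title{Short Proofs of Tal's Theorems on Bohr Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tal \cite{Tal} proved that a minimal system can be Bohr chaotic and that
the specification property forces Bohr chaos. We prove the first theorem
by filling in the free coordinates of a random sequence and applying
Fatou's lemma. We then deduce the second theorem from the first, using
only that two minimal sets are equal or disjoint. The same argument gives
the semi-horseshoe theorem of Hou, Lin and Tian \cite{HLT}.
\end{abstract}

\section{Introduction and Main Results}

We begin with the definitions, which come from \cite{FFRS,FSV}. A
\emph{system} $(X,T)$ is a continuous self-map $T$, not necessarily
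invertible, of a compact metric space $(X,d)$. A real sequence
$(a_n)_{n\ge0}$ is \emph{non-trivial} if
$\limsup_{N}\frac1N\sum_{n<N}|a_n|>0$. The system is \emph{Bohr chaotic}
if for every bounded non-trivial sequence one can find a point $x\in X$
and a continuous $f:X\to\mathbb R$ with
\[
\limsup_{N\to\infty}\frac1N\Bigl|\sum_{n<N}a_nf(T^nx)\Bigr|>0 .
\]
We write $\Nz=\{0,1,2,\dots\}$, and $\sigma$ for the left shift.

Tal's paper \cite{Tal} has two theorems that produce Bohr chaos, one for a
minimal system and one for systems with specification. Our purpose is to
simplify the proofs of both. Its remaining main result says that a Bohr
chaotic system has a continuum of ergodic measures. For completeness we
prove this in Section 2 without joinings. The argument is the usual one
for topological Wiener--Wintner theorems (cf.\ \cite{Rob}), and we claim
no novelty for it.

In Section 3 we show that there is a minimal Bohr chaotic sub-shift on two
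symbols (Theorem 3.3 of \cite{Tal}). Tal, following an idea of B.~Weiss,
intersects a chain of mixing shifts of finite type. He moves the sign
sequence of $(a_n)$ into them by infinitely many rounds of corrections,
each placed according to the sizes of the $a_n$ and a lacunary sequence of
times. We use instead the familiar block construction with free
coordinates, versions of which appear in \cite{Wil,LW}. Toeplitz
constructions were used to obtain correlation with the M\"obius function
in \cite{AKL,DK}. The closest precedent is Example 6.1 of Downarowicz and
Kasjan \cite{DK}, which exploits the free coordinates of a Toeplitz
sub-shift for that purpose. For Bohr chaos one sub-shift must serve every
sequence, including those supported on a set of very small density that
might miss the free coordinates. Placing these coordinates at random
settles this in one step.

In Section 4 we show that $(X,T)$ is Bohr chaotic whenever some power of
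$T$ has the specification property on a closed invariant set (Theorems
4.1.1, 4.2.1 and 4.2.3 of \cite{Tal}). Specification lets one prescribe an
orbit along an arithmetic progression of times. The difficulty is to find
a continuous function that ignores all the other times. By Theorem 3.3 of
\cite{FFRS}, whose short argument we repeat, it suffices to find a Bohr
chaotic subsystem $M$ of a power $T^q$ that is disjoint from
$TM,\dots,T^{q-1}M$. For horseshoes, such a set is built in \cite{FFRS} by
a long induction. Tal obtains one from orbit segments with small overlaps,
which he finds through theorems relating entropy to return times.
Kawaguchi \cite{Kaw} gives a direct proof for horseshoes of homeomorphisms,
based on a periodic point and points homoclinic to it. Hou, Lin and Tian
\cite{HLT} treat all semi-horseshoes: they pass to one of higher order for
which some of the images are disjoint, and then remove the remaining
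overlaps iteratively.

We also start by passing to a higher order. We then take $M$ to be a
\emph{minimal} set lying over the sub-shift of Section 3, and find that
there are no overlaps to remove. Thus the two theorems, which are
independent in \cite{Tal}, are proved by a single line of argument.
Besides compactness, Sections 3 and 4 use only Fatou's lemma, the
existence of minimal sets and Tietze's extension theorem. They do not
depend on Section 2.

\section{Bohr Chaos Requires Many Ergodic Measures}

An \emph{eigenvalue} of an invariant probability measure $\eta$ means an
eigenvalue of the operator $g\mapsto g\circ T$ on $L^2(\eta)$.

\textbf{Lemma 2.1:} Suppose $|\xi|=1$ and no ergodic measure of $(X,T)$
has $\xi$ as an eigenvalue. Then $\frac1N\sum_{n<N}\xi^{-n}f(T^nx)\to0$
for every $x\in X$ and every continuous $f$.

\textbf{Proof:} Put $f_H=\frac1H\sum_{h<H}\xi^{-h}f\circ T^h$. For ergodic
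$\eta$, the isometry $g\mapsto\xi^{-1}g\circ T$ of $L^2(\eta)$ fixes only
$0$, so $\int|f_H|\,d\eta\to0$ by the mean ergodic theorem. By ergodic
decomposition and bounded convergence, $\int|f_H|\,d\mu\to0$ for every
invariant probability measure $\mu$.

Let $c=\limsup_N\frac1N|\sum_{n<N}\xi^{-n}f(T^nx)|$. Choose times $N$
realizing $c$ along which $\frac1N\sum_{n<N}\delta_{T^nx}$ converges,
necessarily to an invariant measure $\mu$. Replacing $f$ by $f_H$ changes
the sum by at most $2H\|f\|_\infty$. Hence $c\le\int|f_H|\,d\mu$ for all
$H$, and $c=0$. $\blacksquare$

\textbf{Theorem 2.2:} In a Bohr chaotic system, every $\xi$ of modulus one
is an eigenvalue of some ergodic measure, and there are at least
$2^{\aleph_0}$ ergodic measures.

\textbf{Proof:} At least one of the sequences $(\Re\,\xi^{-n})$ and
$(\Im\,\xi^{-n})$ is non-trivial, so Lemma 2.1 gives the first claim. Each
$L^2(\eta)$ is separable, so each $\eta$ has countably many eigenvalues.
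Fewer than $2^{\aleph_0}$ countable sets cannot cover the circle.
$\blacksquare$

\section{A Minimal Sub-Shift Which is Bohr Chaotic}

Fix $0<\varepsilon<\frac12$. Let $I$ be either $\mathbb Z$ or $\Nz$; the
proofs are the same in both cases. A \emph{filling} of a word or sequence
over $\{-1,1,*\}$ is any result of replacing each star by $-1$ or by $1$,
the choices being made separately. Define
\[
w_0=*,\qquad w_{i+1}=u_i\,\underbrace{w_iw_i\cdots w_i}_{m_i\text{ times}},
\]
where $u_i$ consists of all the fillings of $w_i$ written one after
another, and $m_i\ge2$ is so large that the proportion of stars in
$w_{i+1}$ exceeds $1-\varepsilon$. Such an $m_i$ exists by induction,
because as $m_i\to\infty$ this proportion tends to the one in $w_i$.

Call a word \emph{allowable} if it occurs in a filling of some $w_i$. Let
$Z\subseteq\{-1,1\}^I$ be the sub-shift of sequences all of whose finite
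subwords are allowable. It is non-empty by compactness.

\textbf{Lemma 3.1:} $Z$ is minimal, and both symbols occur in each of its
points.

\textbf{Proof:} Every filling of $w_{i+1}$ is a concatenation of fillings
of $w_i$ in which all of them appear. Let $v$ occur in a filling of $w_i$.
An allowable word of length $2|w_{i+1}|$ lies in a filling of some $w_j$
with $j>i$, hence in a concatenation of fillings of $w_{i+1}$. It contains
one of these entirely, and so it contains $v$. Thus every allowable word,
including $-1$ and $1$, occurs with bounded gaps in every point of $Z$.
$\blacksquare$

\textbf{Theorem 3.2:} For every bounded real sequence $(a_n)_{n\ge0}$
there is $z\in Z$ with
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}a_nz_n\ \ge\
(1-2\varepsilon)\limsup_{N\to\infty}\frac1N\sum_{n<N}|a_n| .
\]
In particular, the minimal system $(Z,\sigma)$ is Bohr chaotic.

\textbf{Proof:} Let $\mu_i$ be the uniform measure on the orbit of the
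periodic sequence in $\{-1,1,*\}^I$ that repeats $w_i$, and let $\mu$ be a
weak-$*$ limit point of $(\mu_i)$. Since cylinders are clopen:
\begin{itemize}
\item $\mu\{\omega:\omega_n=*\}\ge1-\varepsilon$ for every $n$, as this
holds for each $\mu_i$.
\item For $\mu$-almost every $\omega$, each finite subword of $\omega$
occurs in some $w_j$. Indeed, a word that occurs in no $w_j$ does not
occur in $w_iw_i$, which is part of $w_{i+1}$. Its cylinders are therefore
$\mu_i$-null once $|w_i|$ exceeds its length.
\end{itemize}
By the second property, for almost every $\omega$ all the fillings of
$\omega$ belong to $Z$.

Let $z(\omega)$ be the filling in which a star at position $n$ becomes
$-1$ if $n\ge0$ and $a_n<0$, and becomes $1$ otherwise. For $n\ge0$ the
product $a_nz_n(\omega)$ equals $|a_n|$ when $\omega_n=*$, and is always
at least $-|a_n|$. So $\int a_nz_n(\omega)\,d\mu\ge(1-2\varepsilon)|a_n|$.
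The averages below are uniformly bounded, so Fatou's lemma gives
\[
\int\limsup_{N\to\infty}\frac1N\sum_{n<N}a_nz_n(\omega)\,d\mu(\omega)\ \ge\
(1-2\varepsilon)\limsup_{N\to\infty}\frac1N\sum_{n<N}|a_n| .
\]
The integrand is at least its mean on a set of positive measure. Take
$z=z(\omega)\in Z$ with $\omega$ in that set. Bohr chaos follows with
$f(z)=z_0$. $\blacksquare$

\section{From the Minimal Sub-Shift to Specification}

\subsection{Proof for a System with a Semi-Horseshoe}

Say that $(X,T)$ \emph{has a semi-horseshoe} if there are disjoint closed
sets $A_{-1},A_1\subseteq X$ and an integer $k\ge1$ such that for every
$s\in\{-1,1\}^{\Nz}$ some point $x$ satisfies
\[
T^{kn}x\in A_{s_n}\qquad\text{for all }n\ge0 .
\]
We call $s$ the \emph{itinerary} of $x$. The points that have an itinerary
form a closed $T^k$-invariant set. On it the itinerary is a continuous
function, because $A_{-1}$ and $A_1$ are closed and disjoint. So our
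condition agrees with that of \cite{FFRS,HLT}, namely that a subsystem of
a power of $T$ factors onto the full shift on two symbols. (For the
converse, pull back the two cylinders at coordinate $0$.)

From now on $Z$ is the sub-shift of Section 3 with $I=\Nz$ and
$\varepsilon=\frac14$. The next statement is Theorem A of \cite{HLT}.

\textbf{Theorem 4.1.1:} A system that has a semi-horseshoe is Bohr chaotic.

\textbf{Proof:} Take $q$, $M$ and $\pi$ from Lemma 4.1.2 below. By Tietze's
theorem there is a continuous $f:X\to\mathbb R$ with $f(y)=\pi(y)_0$ for
$y\in M$ and $f=0$ on $TM\cup\dots\cup T^{q-1}M$.

Given a bounded non-trivial $(a_n)$, choose $0\le r<q$ such that
$(a_{qn+r})_{n\ge0}$ is non-trivial. Let $z\in Z$ be the point that
Theorem 3.2 provides for this subsequence. Choose $y\in M$ with
$\pi(T^qy)=z$, and put $x=T^{q-r}y$. Then $f(T^{qn+r}x)=z_n$, while
$f(T^mx)=0$ for $m\not\equiv r\pmod q$. Hence
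\[
\limsup_{N\to\infty}\frac1{qN}\sum_{m<qN}a_mf(T^mx)
=\frac1q\limsup_{N\to\infty}\frac1N\sum_{n<N}a_{qn+r}z_n>0 .
\qquad\blacksquare
\]

\textbf{Lemma 4.1.2:} Let $A_{-1},A_1,k$ be as above and put $q=k^2$.
There are a closed set $M=T^qM$, disjoint from $TM,\dots,T^{q-1}M$, and a
continuous surjection $\pi:M\to Z$ with $\pi\circ T^q=\sigma\circ\pi$.

\textbf{Proof:} Consider the points $x$ whose itinerary has the form
\[
z_0\,\underbrace{1\cdots1}_{k-1}\;z_1\,\underbrace{1\cdots1}_{k-1}\;
z_2\,\underbrace{1\cdots1}_{k-1}\;\cdots\qquad\text{with }z\in Z,
\]
and set $\pi(x)=z$. They form a non-empty closed $T^q$-invariant set, on
which $\pi$ is continuous and $\pi\circ T^q=\sigma\circ\pi$. Let $M$ be any
$T^q$-minimal subset of it. Then $T^qM=M$, and $\pi(M)=Z$ because $Z$ is
minimal.

Some point of $Z$ begins with $-1$, so $M$ meets $A_{-1}$. On the other
hand, $T^{ki}M\subseteq A_1$ whenever $k\nmid i$. Therefore
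\[
T^{ki}M=M\quad\Longrightarrow\quad k\mid i. \tag{$*$}
\]

Suppose now that $T^jM$ meets $M$ for some $j\ge1$. The set $T^jM$ is
$T^q$-minimal, being a factor of $(M,T^q)$ under $T^j$. Two minimal sets
that meet are equal, so $T^jM=M$, and by iteration $T^{kj}M=M$. Applying
$(*)$ with $i=j$ gives $k\mid j$. Applying it again with $i=j/k$ gives
$k^2\mid j$. Thus $j\ge q$. $\blacksquare$

\subsection{Proof for a System with Specification}

We use the weak form of specification adopted in \cite{Tal}. A system
$(Y,S)$ has the \emph{specification property} if its eventual image
$Y_\infty=\bigcap_{i\ge1}S^iY$ has at least two points and for each
$\delta>0$ there is an integer $u_\delta\ge0$ as follows. Given
$y_1,\dots,y_n\in Y_\infty$ and lengths $r_1,\dots,r_n\ge1$, some
$y\in Y_\infty$ satisfies
\[
d(S^{t_l+i}y,S^iy_l)<\delta\qquad(1\le l\le n,\ 0\le i<r_l),
\]
where $t_1=0$ and $t_{l+1}=t_l+r_l+u_\delta$.

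\textbf{Theorem 4.2.1:} Let $(X,T)$ be a system, $m\ge1$, and
$Y\subseteq X$ a closed set with $T^mY\subseteq Y$. If $(Y,T^m)$ has the
specification property, then $(X,T)$ is Bohr chaotic. In particular, every
system with the specification property is Bohr chaotic.

\textbf{Proof:} Choose distinct points $p_{-1},p_1$ in the eventual image
of $(Y,T^m)$. Let $A_{-1},A_1$ be the closed balls about them of radius
$\delta=\frac13d(p_{-1},p_1)$, and put $k=m(u_\delta+1)$. Given
$s\in\{-1,1\}^{\Nz}$, specification applied to
$p_{s_0},\dots,p_{s_{N-1}}$ with all lengths equal to $1$ shows that
$\bigcap_{n<N}T^{-kn}A_{s_n}\neq\emptyset$ for every $N$. By compactness,
$s$ is the itinerary of some point. So $(X,T)$ has a semi-horseshoe, and
Theorem 4.1.1 applies. $\blacksquare$

\textbf{Remark:} For sub-shifts, \cite{Tal} has a separate definition: the
eventual image has more than one point, and any two of its words can be
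joined within it across a gap of a fixed length $u$. This case is covered
as well. Two different letters occur in the eventual image, and by joining
one letter at a time we can prescribe them freely at the multiples of
$u+1$. Their cylinders thus give a semi-horseshoe with $k=u+1$.

\textbf{Remark:} Tal also mentions the a priori stronger form of Bohr chaos
in which $(a_n)$ may be unbounded. The systems of Sections 3 and 4 have
this property too. Choose $c>0$ and $N_j\to\infty$ with
$\sum_{n<N_j}|a_n|\ge cN_j$. In the proof of Theorem 3.2, apply Fatou's
lemma to the ratios $\sum_{n<N_j}a_nz_n(\omega)\big/\sum_{n<N_j}|a_n|$,
which lie in $[-1,1]$ and have mean at least $1-2\varepsilon$. This yields
$z\in Z$ with $\limsup_N\frac1N\sum_{n<N}a_nz_n\ge(1-2\varepsilon)c$.
Section 4 makes no other use of boundedness.

\end{document}
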